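\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Asymptotically Optimal Double Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the division of indivisible goods among $n$ agents when each bundle is judged by two additive valuations, one belonging to its recipient and one to an allocator. Bu, Li, Liu, Song and Tao introduced this model and proved that a doubly PROP-$O(\log n)$ allocation exists. G\"olz and Yaghoubizade improved this to doubly PROP-$2$. We consider two questions:
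\begin{enumerate}
\item How many goods, counted fractionally, must be added to a bundle to make it proportional for both valuations?
\item When does a single good suffice for everyone?
\end{enumerate}
For the first question, we show that the answer is $1+o(1)$, which is asymptotically optimal. There is always a doubly PROP-$(1+O(\sqrt{\log n/n}))$ allocation in which all but $O(\sqrt{n\log n})$ agents are doubly PROP-$1$. A doubly PROP-$\frac32$ allocation exists for every $n$.

For the second question, we show that a doubly PROP-$1$ allocation exists for every $n$ when the valuations are personalized bi-valued. This includes the binary case, which Bu et al.\ left open. The exact answer to the first question for this class is $1-1/n$. All our proofs are algorithmic. Whether doubly PROP-$1$ can be guaranteed for all additive valuations remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
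\tableofcontents

\section{Introduction}

A division of resources often has to satisfy the party handing them out as well as the parties receiving them. A university that distributes equipment, for example, may disagree with a department about which instruments are useful to it. Bu, Li, Liu, Song and Tao~\cite{BLLST} model this by attaching two valuations to each agent $i$: her own valuation $v_i$, and the allocator's valuation $u_i$ of the goods in her hands. An allocation is \emph{doubly} fair if it is fair under both profiles. Equivalently, the goods are divided among couples, and both partners must be satisfied~\cite{GY}.

We focus on proportionality. A bundle is \emph{proportional up to $c$ goods} (PROP-$c$) if adding $c$ goods from outside it raises its value to a $1/n$ share of the total. With one additive valuation per agent, PROP-$1$ is always attainable~\cite{CFS}. With two, Bu et al.\ guarantee doubly PROP-$2\ceil{\log n}$ in general and doubly PROP-$2$ for personalized bi-valued valuations. They ask for the best $c$, and note that the existence of doubly PROP-$1$ allocations is unknown even for binary valuations. The best previous general bound is due to G\"olz and Yaghoubizade~\cite{GY}. They obtain PROP-$1$ for one profile and PROP-$2$ for the other, together with fractional Pareto optimality. They also obtain doubly PROP-$1$ in special cases, such as binary valuations that all approve the same number of goods.

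Their general algorithm rounds a fractional allocation. Table~\ref{tab:example} shows why it is hard to lose only one good in such a rounding. The fractional bundle is worth $1.1$ under each valuation. To come within one good of that value under both, the agent needs either item $1$ or both of items $2$ and $3$. Her fractional bundle contains neither a full unit of the first option nor two units of the second.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
 & Item 1 & Item 2 & Item 3\\ \hline
$v_i$ & 1 & 1 & 0\\
$u_i$ & 1 & 0 & 1\\
fraction held & 0.5 & 0.6 & 0.6
\end{tabular}
\caption{A fractional bundle that is hard to round.}
\label{tab:example}
\end{table}

An ordinary linear programming solution gives no control over who else needs these items. Our main results exploit the symmetry of the equal split to keep such control.

\subsection{Our Results}

We let $c$ be any non-negative real number, so that PROP-$\frac32$ allows one outside good and half of another (Definition~\ref{def:prop}). For integer $c$ this is the usual notion. Let $c^*(n)$ be the infimum of the values $c$ for which every additive instance with $n$ agents has a doubly PROP-$c$ allocation. The result of~\cite{GY} gives $c^*(n)\le2$. We prove
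\begin{equation}\label{eq:summary}
1-\frac1n\ \le\ c^*(n)\ \le\ \min\left\{\frac32,\ 1+O\left(\sqrt{\frac{\log n}{n}}\right)\right\}.
\end{equation}
Thus $c^*(n)\to1$: in the limit, the allocator's preference costs nothing. The bound holds for any number of goods. Table~\ref{tab:results} lists our results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
valuations & previous guarantee & this paper\\
\midrule
additive & PROP-$2$ \cite{GY} & PROP-$(1+O(\sqrt{\log n/n}))$, and PROP-$1$\\
 & & for all but $O(\sqrt{n\log n})$ agents (Thm~\ref{thm:main})\\
additive & PROP-$2$ \cite{GY} & PROP-$\frac32$ (Thm~\ref{thm:tradeoff})\\
personalized bi-valued & PROP-$2$ \cite{BLLST} & PROP-$(1-\frac1n)$, optimal (Thm~\ref{thm:bivalued})\\
\bottomrule
\end{tabular}
\caption{Guarantees that hold under both profiles. The first is obtained in expected polynomial time, and the others in deterministic polynomial time.}
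\label{tab:results}
\end{table}

We do not prove that every additive instance has a doubly PROP-$1$ allocation. Theorem~\ref{thm:main} falls short of this by a vanishing fraction of one good, for a vanishing fraction of the agents. Its constant is large, and we have not optimized it.

We use two main ideas.
\begin{itemize}
\item For additive valuations, a colorful Carath\'eodory argument allocates all but $4n$ goods. Each remaining good has one owner, and the part she does not hold is shared \emph{equally} by everyone else. Each agent then rounds her own bundle at random and asks for substitutes from a few classes of goods. Equal sharing spreads these requests evenly enough for Hall's theorem to apply.
\item For bi-valued valuations, an agent may need to exceed her share of one of two sets, as in Table~\ref{tab:example}. We show that she has at least $n$ ways to do so. Any choice of distinct ways by the agents is feasible.
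\end{itemize}

\subsection{Further Related Work}

Bu et al.~\cite{BLLST} also prove that two agents with monotone valuations have a doubly EF-$1$ allocation, where EF-$c$ stands for envy-freeness up to $c$ goods. Alipour and Jafari~\cite{AJ} extend this to five valuations split between two groups. For more agents, envy-freeness behaves very differently from proportionality. Doubly EF-$1$ can fail for $n\ge3$~\cite{GY}, and Dupr\'e la Tour~\cite{D} shows that $\Omega(\sqrt n)$ goods may have to be removed, even for binary valuations.

Groups of arbitrary size have been studied through discrepancy theory~\cite{MS,MM}. Shekhovtsov, Sokolov, Cherniavskii and Kupavskii~\cite{SSCK} determine the order of the best proportionality guarantee up to logarithmic factors. For couples their bound is an unspecified constant. With three valuations per bundle, PROP-$1$ allocations need not exist~\cite{GY}.

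Several of our tools are standard. The descent in Appendix~\ref{app:colorful} is B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{B}, made quantitative as in B\'ar\'any and Onn~\cite{BO}. We use mean-preserving moves in the style of dependent rounding~\cite{GKPS}, the grouping of goods by rank from Shmoys and Tardos~\cite{ST}, and the decomposition theorem of Budish, Che, Kojima and Milgrom~\cite{BCKM}. Theorem~\ref{thm:tradeoff} refines the iterative rounding of~\cite{GY}.

\section{Preliminaries}

The agents are $N=[n]$ with $n\ge2$, and $M$ is a set of $m$ items. Each agent $i$ has two non-negative additive valuations, $v_i$ and $u_i$. For algorithmic statements the values are rational. A valuation is \emph{personalized bi-valued} if it takes at most two values on single items; these values may differ between valuations.

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$. A \emph{fractional allocation} is a list of vectors $x_i\in[0,1]^M$ with $\sum_i x_{ig}=1$ for each item $g$. For $x\in\R^M$, write $x(S)=\sum_{g\in S}x_g$ and $w\cdot x=\sum_g w(g)x_g$.

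\begin{definition}[Proportional up to $c$ goods]\label{def:prop}
For a valuation $w$, a real $c\ge0$ and $S\subseteq M$, let
\[
L(w,c,S)=\max\Big\{\sum_{g\in S}z_gw(g):\ z\in[0,1]^S,\ z(S)\le c\Big\}.
\]
A bundle $A$ is \emph{PROP-$c$ for $w$} if $w(A)+L(w,c,M\setminus A)\ge w(M)/n$. Agent $i$ is \emph{doubly PROP-$c$} if $A_i$ is PROP-$c$ for both $v_i$ and $u_i$. An allocation is doubly PROP-$c$ if every agent is.
\end{definition}

\begin{example}\label{ex:lower}
Take $n-1$ items, each worth $1$ under every valuation. Some agent receives nothing, and her share is $1-1/n$. Hence $c^*(n)\ge1-1/n$, even for binary valuations.
\end{example}

\subsection{Level Sets and Prefixes}

For each valuation $w$, fix an ordering of $M$ by non-increasing value. A \emph{$w$-prefix} of $G\subseteq M$ is an initial segment of $G$ in this ordering. The \emph{level sets} of $w$ are the sets $H_\tau=\{g:w(g)>\tau\}$ for $\tau\ge0$. Each $H_\tau\cap G$ is a $w$-prefix of $G$.

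\begin{lemma}\label{lem:level}
Let $x\in[0,1]^M$, $A\subseteq M$ and $c\ge0$. Suppose that $|A\cap H|\ge x(H)-c$ for every level set $H$ of $w$.
\begin{enumerate}
\item[(a)] We have $w(A)+L(w,c,M\setminus A)\ge w\cdot x$.
\item[(b)] If $\eta>0$ and $w\cdot x\ge(\frac1n-\frac{\eta}{2m})w(M)$, then $A$ is PROP-$(c+\eta)$ for $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximum defining $L$ is attained by taking items greedily. Since $x\le\mathbf 1$, we have
\[
w\cdot x-w(A)=\int_0^\infty\big(x(H_\tau)-|A\cap H_\tau|\big)\,d\tau
\le\int_0^\infty\min\{c,|H_\tau\setminus A|\}\,d\tau=L(w,c,M\setminus A).
\]
This proves (a).

For (b), the zero valuation is trivial, so assume $w(M)=1$. Suppose $A$ is not PROP-$(c+\eta)$, and let $z$ be the greedy solution for $L(w,c+\eta,M\setminus A)$. Then $\sum_{g\notin A}(1-z_g)w(g)>1-1/n\ge1/2$. So some $g\notin A$ has $z_g<1$ and $w(g)>1/(2m)$. The greedy solution therefore spends its entire budget on items worth more than $1/(2m)$, which gives
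\[
L(w,c+\eta,M\setminus A)\ge L(w,c,M\setminus A)+\frac{\eta}{2m}.
\]
By (a), $A$ is PROP-$(c+\eta)$, a contradiction.
\end{proof}

\subsection{Randomized Rounding and Concentration}

The following is a special case of the theorem of~\cite{BCKM}.

\begin{lemma}\label{lem:twoorders}
Given $x\in[0,1]^G$ and two orderings of $G$, one can sample in polynomial time a set $Z\subseteq G$ such that $\Pr[g\in Z]=x_g$ for every $g$, and $|Z\cap Q|\in\{\floor{x(Q)},\ceil{x(Q)}\}$ for every prefix $Q$ of either ordering.
\end{lemma}
\begin{proof}
Let $r=|G|$. Take nodes $a_1,\dots,a_r,b_1,\dots,b_r$ and one more node $a_{r+1}=b_{r+1}$. The arc $a_{k+1}\to a_k$ carries the $k$-th prefix sum of $x$ in the first ordering. The arc $b_k\to b_{k+1}$ carries the $k$-th prefix sum in the second. An item $g$ in positions $k$ and $l$ gives an arc $a_k\to b_l$ carrying $x_g$. This is a circulation.

Bound each arc by the floor and ceiling of its flow. The resulting circulation polytope is integral, and a point of it can be written as a convex combination of vertices in polynomial time. Sample a vertex, and let $Z$ consist of the items whose arcs carry flow.
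\end{proof}

We also use Azuma's inequality. If the increments of a martingale are bounded in absolute value by $a_1,\dots,a_k$, then it ends at least $\Delta$ below its initial value with probability at most $\exp(-\Delta^2/(2\sum_t a_t^2))$.

\section{Double Proportionality up to $1+o(1)$ Goods}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds with $\varepsilon_n=C\sqrt{\ln n/n}$. For any additive valuations, a randomized algorithm finds in expected polynomial time an allocation such that
\begin{enumerate}
\item it is always doubly PROP-$(1+\varepsilon_n)$, and
\item each agent is doubly PROP-$1$ with probability at least $1-\varepsilon_n$.
\end{enumerate}
In particular, some doubly PROP-$(1+\varepsilon_n)$ allocation makes at least $(1-\varepsilon_n)n$ agents doubly PROP-$1$.
\end{theorem}

We first outline the proof. Phase I finds a nearly proportional fractional allocation with a symmetric structure. In Phase II, each agent decides which of her own items to keep and makes a bounded number of requests for other items. A request is a set, and it is met by any one item of that set. Phase III shows that, with high probability, all requests can be met by distinct items that were not kept.

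Take $C=1.3\cdot10^6$. If $\varepsilon_n\ge1$, the theorem follows from Theorem~\ref{thm:tradeoff}, which is proved independently. So assume $\varepsilon_n<1$, which implies $n>10^{12}$. Fix a rational $\delta$ and define $\theta$ and $\eta$ by
\[
60\sqrt{\frac{\ln n}{n}}\le\delta\le61\sqrt{\frac{\ln n}{n}},\qquad
\theta=400\delta,\qquad \eta=802\delta.
\]
Then $25\eta\le\varepsilon_n<1$ and $2(\theta+1/n)\le\eta$.

\subsection{Phase I: A Fractional Allocation with Equal Sharing}

We need an approximate form of the colorful Carath\'eodory theorem. Its proof is in Appendix~\ref{app:colorful}.

\begin{lemma}\label{lem:colorful}
Let $D$ be a set of size $d+1$. For each $g\in D$, let $z(g,1),\dots,z(g,n)\in\mathbb Q^d$ sum to zero and have Euclidean norm at most $\sqrt2$. Given $\rho>0$, one can find a map $o:D\to N$ and convex weights $(\alpha_g)_{g\in D}$ with
\[
\Big\|\sum_{g\in D}\alpha_gz(g,o(g))\Big\|\le\rho,
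\]
in time polynomial in the input size and $1/\rho$.
\end{lemma}

\begin{lemma}\label{lem:star}
Given $\zeta>0$, one can find, in time polynomial in the input size and $1/\zeta$, a map $o:M\to N$ and a vector $\pi\in[0,1-1/n]^M$ with at most $4n$ nonzero entries such that the fractional allocation
\[
x_{ig}=\begin{cases}1-\pi_g&\text{if }i=o(g),\\ \pi_g/(n-1)&\text{otherwise}\end{cases}
\]
satisfies $w\cdot x_i\ge(1/n-\zeta)w(M)$ for all $i\in N$ and $w\in\{v_i,u_i\}$.
\end{lemma}
\begin{proof}
Scale each nonzero valuation to have total value $1$, and let $d=2n$. For an item $g$ and an agent $i$, define $z(g,i)\in\R^d$ to have the two coordinates
\[
\big(\mathbf 1[j=i]-\tfrac1n\big)v_j(g),\qquad \big(\mathbf 1[j=i]-\tfrac1n\big)u_j(g)
\]
for each $j\in N$. Then $\sum_i z(g,i)=0$ and $\|z(g,i)\|^2\le2$.

Suppose that a fraction $y_g$ of each item goes to $o(g)$ and the rest is divided equally among all $n$ agents. This gives the stated allocation with $\pi_g=(1-y_g)(1-1/n)$. The deviations $w\cdot x_j-w(M)/n$ are the coordinates of
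\[
e=\sum_g y_gz(g,o(g)).
\]
It suffices to obtain $\|e\|\le\zeta$ with all but $2d$ entries of $y$ equal to $1$.

Let $\rho=1/\ceil{3dm/\zeta}$. Start with $y=0$ and arbitrary $o$. While more than $d$ entries of $y$ are zero, perform the following round.
\begin{enumerate}
\item Apply Lemma~\ref{lem:colorful} to a set $D$ of $d+1$ items with $y_g=0$. Update $o$ on $D$, and set $y_g=\alpha_g/\max_{h\in D}\alpha_h$ for $g\in D$. Some entry becomes $1$, and $e$ moves by at most $(d+1)\rho$.
\item Keep $o$ and the integral entries of $y$ fixed. Move the other entries to a vertex of the polytope of values in $[0,1]$ that give the same $e$. At most $d$ entries remain fractional.
\item Round the fractional entries down to multiples of $\rho$. This keeps their encoding short and moves $e$ by at most $\sqrt2\,d\rho$.
\end{enumerate}
An entry equal to $1$ never changes again, so there are at most $m$ rounds. Each moves $e$ by at most $3d\rho\le\zeta/m$. At termination, at most $d$ entries are zero and at most $d$ are fractional.
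\end{proof}

Apply Lemma~\ref{lem:star} with $\zeta=\eta/(2m)$, and call $o(g)$ the \emph{owner} of $g$. Define
\[
R=\{g:\pi_g>0\},\qquad R_i=\{g\in R:o(g)\ne i\},\qquad
\mu(S)=\frac{\pi(S)}{n-1}\quad(S\subseteq R).
\]
The vector $\pi$ stays fixed from now on. We have $|R|\le4n$, $\mu(\{g\})\le1/n$ and $\mu(R)\le4$. Moreover, $x_i(S)=\mu(S)$ for every $S\subseteq R_i$.

\subsection{Phase II: From Fractional Bundles to Requests}

Each agent $i$ performs the following four steps, independently of the other agents. Below, $w$ ranges over her two valuations.

\smallskip\noindent\textbf{Step 1: rounding owned items.}
While she owns three items on which $x_i$ is fractional, choose a nonzero vector $h$ supported on them with $v_i\cdot h=u_i\cdot h=0$. Let $a,b>0$ be maximal such that $x_i+ah$ and $x_i-bh$ lie in $[0,1]^M$. Move to the first point with probability $b/(a+b)$, and otherwise to the second. Each move has mean zero and makes another entry integral.

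Call the final vector $x_i'$. It has the same two values as the original $x_i$, and it is unchanged on $R_i$. The vectors $x_1',\dots,x_n'$ need not form a fractional allocation. Let $I_i=\{g:x'_{ig}=1\}$, let $F_i$ be the set of at most two owned items that are still fractional, and let $G_i=F_i\cup R_i$. Then $x_i'$ is supported on the disjoint union $I_i\cup G_i$, and $x_i'(G_i)\le6$.

\smallskip\noindent\textbf{Step 2: reserves and cells.}
The \emph{reserve} $T_i^w$ is the shortest $w$-prefix of $R_i$ with $\mu(T_i^w)\ge\theta$. If there is none, let $T_i^w=R_i$. Let $T_i$ be the union of her two reserves. Obtain $\tilde x_i\in[0,1]^{G_i}$ from $x_i'$ by setting the entries on $T_i$ to zero. Since $\mu(T_i)\le2(\theta+1/n)\le\eta$,
\begin{equation}\label{eq:trim}
\tilde x_i(S)\ge x_i'(S)-\eta\qquad\text{for every }S\subseteq G_i.
\end{equation}

For each $t\in\{j,\,j-2\eta:j\in[6]\}$, take the shortest $w$-prefix $Q$ of $G_i$ with $\tilde x_i(Q)\ge t$, if there is one. Call these prefixes the \emph{$w$-checkpoints}. Partition $R_i\setminus T_i$ into \emph{cells}, putting two items in the same cell when they belong to the same checkpoints of both valuations. Each ordering is cut into at most $13$ intervals, so there are at most $169$ cells.

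\smallskip\noindent\textbf{Step 3: sampling.}
Apply Lemma~\ref{lem:twoorders} to $\tilde x_i$ and her two orderings, obtaining $Z_i\subseteq G_i$. Note that $|Z_i|\le6$ and $Z_i\cap T_i=\emptyset$. She \emph{keeps} the items in $I_i\cup(Z_i\cap F_i)$.

\smallskip\noindent\textbf{Step 4: requests.}
For each $g\in Z_i\cap R_i$, let $S$ be the cell containing $g$. With probability $\max\{0,1-\delta/\mu(S)\}$, she requests one item of $S$. Otherwise she \emph{falls back} and makes two requests, one for each reserve.

\smallskip
Let $P$ be the set of items of $R$ that are not kept by their owners. Phase II \emph{succeeds} if all requests can be met by distinct items of $P$. In that case, give each agent the items she keeps and the items that meet her requests. Allocate any other items arbitrarily.

\begin{lemma}\label{lem:fair}
If Phase II succeeds, the allocation is doubly PROP-$(1+2\eta)$. Moreover, for each $i$ there is an event $\mathcal E_i$ of probability at least $1-24\eta$ such that, whenever $\mathcal E_i$ occurs and Phase II succeeds, agent $i$ is doubly PROP-$1$.
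\end{lemma}
\begin{proof}
Fix $i$ and $w\in\{v_i,u_i\}$. We first show that
\begin{equation}\label{eq:checkpoint}
|A_i\cap Q|\ge|Z_i\cap Q|\qquad\text{for every $w$-checkpoint }Q.
\end{equation}
An item of $Z_i\cap F_i$ is kept. An item $g\in Z_i\cap R_i$ is replaced by an item of its own cell, or else by an item of $T_i^w$. In the first case the replacement lies in the same checkpoints as $g$. In the second case it precedes $g$ in the $w$-ordering, so it lies in every $w$-checkpoint containing $g$. The replacements are distinct from one another and from the kept items. This proves~\eqref{eq:checkpoint}.

Let $H$ be a level set of $w$. Put $H'=H\cap G_i$ and $j=\floor{\tilde x_i(H')}\le6$. If $j\ge1$, then $H'$ contains the checkpoint for $t=j$, and $Z_i$ has at least $j$ items in that checkpoint. By~\eqref{eq:checkpoint} and~\eqref{eq:trim},
\[
|A_i\cap H'|\ge j\ge x_i'(H')-(1+\eta).
\]
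This also holds when $j=0$. Adding the items of $I_i\cap H$ gives $|A_i\cap H|\ge x_i'(H)-(1+\eta)$. By Lemma~\ref{lem:level}(b), $A_i$ is PROP-$(1+2\eta)$ for $w$.

Let $\mathcal E_i$ be the event that, for both valuations and every $j\in[6]$, the checkpoint $Q$ for $t=j-2\eta$ satisfies $|Z_i\cap Q|\ge j$ whenever it exists. Condition on Step 1. If $\tilde x_i(Q)\ge j$, this inequality always holds. Otherwise $|Z_i\cap Q|\in\{j-1,j\}$ has mean at least $j-2\eta$, so the inequality fails with probability at most $2\eta$. There are at most twelve inequalities, so $\Pr[\mathcal E_i]\ge1-24\eta$.

On $\mathcal E_i$, repeat the argument with $j=\floor{\tilde x_i(H')+2\eta}\le6$ and the checkpoint for $t=j-2\eta$. It gives
\[
|A_i\cap H'|\ge j\ge\tilde x_i(H')+2\eta-1\ge x_i'(H')-(1-\eta).
\]
Lemma~\ref{lem:level}(b), now with $c=1-\eta$, shows that $A_i$ is PROP-$1$ for $w$.
\end{proof}

\subsection{Phase III: Meeting the Requests}

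Every requested set $S$ has $\mu(S)>\delta$. For cells this is immediate from Step 4. An agent requests a reserve only if she has a cell, and then both of her reserves have $\mu$-mass at least $\theta$.

We show first that every requested set has enough available items, and then that no item is in too much demand.

\begin{lemma}\label{lem:supply}
With probability at least $1-258n^{-6}$, every cell and every reserve $S$ satisfies
\[
|P\cap S|\ge(n-1)\big(\mu(S)-\delta/2\big).
\]
\end{lemma}
\begin{proof}
The reserves are deterministic. Each cell of agent $i$ has the form $(R_i\setminus T_i)\cap J\cap J'$, where $J$ and $J'$ are intervals of $R$ in her two orderings. Thus all cells and reserves belong to a deterministic family of at most $n((4n)^4+2)\le258n^5$ sets.

Fix $S$ in this family, and follow the quantity
\[
\sum_{g\in S}\big(1-\text{the current share of $g$ held by its owner}\big).
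\]
Expose all moves of Step 1, and then the sets $Z_i\cap F_i$ one agent at a time. The quantity is a martingale that starts at $\pi(S)=(n-1)\mu(S)$ and ends at $|P\cap S|$. There are at most $4n$ increments bounded by $3$, followed by $n$ increments bounded by $2$. By Azuma's inequality, the stated bound fails for $S$ with probability at most
\[
\exp\left(-\frac{((n-1)\delta/2)^2}{80n}\right)\le n^{-11}.
\]
A union bound completes the proof.
\end{proof}

For $g\in R$, define the load that agent $i$ puts on $g$ by
\[
Y_{ig}=\sum_{\text{requests $S$ of $i$ with }g\in S}\frac1{\mu(S)-\delta/2},
\]
counting repeated requests with multiplicity. The owner of $g$ puts no load on it.

\begin{lemma}\label{lem:load}
With probability at least $1-4n^{-8}$, we have $\sum_iY_{ig}\le n-1$ for every $g\in R$.
\end{lemma}
\begin{proof}
Fix $g$ and condition on Step 1. The $n-1$ variables $Y_{ig}$ with $i\ne o(g)$ are independent. We claim that each has a number $a\in[\delta/8,1]$ such that
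\begin{equation}\label{eq:selfbound}
0\le Y_{ig}\le\frac{12a}{\delta},\qquad \E Y_{ig}\le1-a.
\end{equation}
There are three cases.
\begin{itemize}
\item No set that agent $i$ can request contains $g$. Then $Y_{ig}=0$, and we take $a=1$.
\item The item lies in a cell $S$ with $\mu(S)>\delta$. The agent requests $S$ at most six times, and $\mu(S)-\delta$ times in expectation. So~\eqref{eq:selfbound} holds with $a=\delta/(2\mu(S)-\delta)$. This lies in $[\delta/8,1]$ because $\delta<\mu(S)\le4$.
\item The item lies in one or both reserves, and these have mass at least $\theta$. Each cell causes at most $\delta$ fallbacks in expectation. So the agent falls back at most six times, and at most $169\delta$ times in expectation. Each fallback adds at most $2/(399\delta)$ to $Y_{ig}$. Hence $Y_{ig}\le12/(399\delta)$ and $\E Y_{ig}\le338/399$, and we take $a=1/10$.
\end{itemize}

Put $t=\delta/24$. Then $0\le tY_{ig}\le a/2$. Using $e^s\le1+s+s^2$ for $s\in[0,1]$, we get
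\[
\E e^{tY_{ig}}\le1+t(1+a/2)(1-a)\le1+t(1-a/2)\le e^{t(1-\delta/16)}.
\]
By independence and Markov's inequality,
\[
\Pr\Big[\sum_iY_{ig}>n-1\Big]\le\exp\left(-\frac{(n-1)\delta^2}{384}\right)\le n^{-9}.
\]
A union bound over the at most $4n$ items of $R$ gives the result.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1-1/n$, the conclusions of Lemmas~\ref{lem:supply} and~\ref{lem:load} both hold. Suppose they do. Consider any $k$ requests $S_1,\dots,S_k$, and let $X=P\cap(S_1\cup\dots\cup S_k)$. Then
\[
k\le\sum_{l=1}^k\frac{|P\cap S_l|}{(n-1)(\mu(S_l)-\delta/2)}
\le\sum_{g\in X}\frac1{n-1}\sum_iY_{ig}\le|X|.
\]
By Hall's theorem, Phase II succeeds.

The algorithm runs Phase I once and repeats Phase II until it succeeds, testing success by bipartite matching. The expected running time is polynomial. By Lemma~\ref{lem:fair}, the output is doubly PROP-$(1+2\eta)$, and $2\eta\le\varepsilon_n$. Conditional on success, $\mathcal E_i$ fails with probability at most $24\eta/(1-1/n)\le25\eta\le\varepsilon_n$. The last assertion of the theorem follows by averaging.
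\end{proof}

Since $L(w,1+\varepsilon,S)\le(1+\varepsilon)L(w,1,S)$, the theorem also has a form that does not mention fractional goods.

\begin{corollary}
There is an allocation in which, under both profiles, each bundle reaches a $1/(n+C\sqrt{n\ln n})$ share of the total value after adding at most one good.
\end{corollary}

\section{Double Proportionality for Every Number of Agents}

This section gives two deterministic guarantees that are effective for small $n$ as well.

\subsection{Additive Valuations}

The case $c=1$ of the next theorem is the fairness guarantee of~\cite{GY}. The case $c=3/2$, together with Theorem~\ref{thm:main} and Example~\ref{ex:lower}, proves~\eqref{eq:summary}.

\begin{theorem}\label{thm:tradeoff}
For additive valuations and any $c\in[1,2]$, there is an allocation in which each $A_i$ is PROP-$c$ for $v_i$ and PROP-$(3-c)$ for $u_i$. For rational $c$, it can be found in polynomial time.
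\end{theorem}
\begin{proof}
Each agent starts \emph{open} and is later \emph{closed}. When agent $i$ is closed, she is assigned a set $I_i$ and possibly a set $G_i$. We maintain the polytope of fractional allocations satisfying the following constraints:
\begin{itemize}
\item for an open agent, $v_i\cdot x_i\ge v_i(M)/n$ and $u_i\cdot x_i\ge u_i(M)/n$;
\item for a closed agent, $x_{ig}=1$ for all $g\in I_i$, and $x_i(G_i)\ge1$ if $G_i$ is defined.
\end{itemize}
Initially the polytope contains the equal split.

While some agent is open, compute a vertex $x$. Let $F_i=\{g:0<x_{ig}<1\}$ and $s_i=x_i(F_i)$. The number of split items is $f=\sum_i s_i$. There are at least $2f$ fractional coordinates, and they occur in only $f$ item equations. Since $x$ is a vertex, at least $f$ tight agent constraints involve a fractional coordinate. An open agent contributes at most two such constraints. A closed agent contributes at most one, and if she contributes one then $s_i\ge1$. It follows that some open agent $i$ has $s_i\le2$.

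Close this agent, with $I_i=\{g:x_{ig}=1\}$. If $s_i\le1$, leave $G_i$ undefined. Otherwise, let $S$ be the shortest $v_i$-prefix of $F_i$ with $x_i(S)>c$, and let $T$ be the shortest $u_i$-prefix of $F_i$ with $x_i(T)>3-c$. If either prefix does not exist, use $F_i$ in its place. Set $G_i=S\cap T$. If both prefixes exist, then $x_i(G_i)>c+(3-c)-2=1$. Otherwise $G_i$ is one of the prefixes or is $F_i$, and again $x_i(G_i)>1$. So $x$ lies in the new polytope.

We claim that any bundle $A$ containing $I_i$, and meeting $G_i$ if it is defined, is fair for agent $i$. Let $H$ be a level set of $v_i$. If $x_i(H\cap F_i)\le c$, then $x_i(H)-|A\cap H|\le c$. Otherwise $H$ contains $S$, so $x_i(H)-|A\cap H|\le2-1\le c$. By Lemma~\ref{lem:level}(a), $A$ is PROP-$c$ for $v_i$. The argument for $u_i$ is symmetric.

When all agents are closed, take a point $x$ of the final polytope. The inequalities $x_i(G_i)\ge1$ imply Hall's condition for the sets $\{g\in G_i:x_{ig}>0\}$. These sets avoid every $I_j$. Give each agent $I_i$ and her distinct representative, if she needs one, and allocate the other items arbitrarily.
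\end{proof}

\subsection{Personalized Bi-valued Valuations}

For bi-valued valuations we obtain the optimal bound for every $n$. In particular, this answers the question of~\cite{BLLST} about doubly PROP-$1$ allocations for binary valuations.

\begin{theorem}\label{thm:bivalued}
If all $v_i$ and $u_i$ are personalized bi-valued, a doubly PROP-$(1-1/n)$ allocation exists and can be found in polynomial time. The constant $1-1/n$ cannot be reduced.
\end{theorem}

The theorem follows from a statement about sets. Write $r(X)=\floor{|X|/n}$.

\begin{lemma}\label{lem:sets}
Given $S_i,T_i\subseteq M$ for each $i\in N$, one can find in polynomial time an allocation with
\[
|A_i\cap S_i|\ge r(S_i),\qquad |A_i\cap T_i|\ge r(T_i),\qquad |A_i|\ge r(M)
\qquad\text{for all }i\in N.
\]
\end{lemma}
\begin{proof}
Let $J_i=S_i\cap T_i$ and $U_i=S_i\cup T_i$. Since $|S_i|+|T_i|=|J_i|+|U_i|$, we have
\[
r(S_i)+r(T_i)\le r(J_i)+r(U_i)+1.
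\]
Call agent $i$ \emph{critical} if equality holds. For a critical agent, $r(S_i)$ and $r(T_i)$ are both at most $r(U_i)$, so both are at least $r(J_i)+1$. In particular, $r(U_i)>r(J_i)$.

\smallskip\noindent\emph{Tickets.}
The \emph{low tickets} of a critical agent $i$ are the integers in $(n\,r(J_i),|J_i|]$. Her \emph{high tickets} are the integers in $(n\,r(U_i),|U_i|]$. These two ranges are disjoint. Their total size is
\[
|S_i|+|T_i|-n\big(r(J_i)+r(U_i)\big)\ge n.
\]
There are at most $n$ critical agents, so we can greedily give each of them one of her tickets $t_i$, with no two agents receiving the same integer. Set $k_i=r(J_i)+1$ if agent $i$ receives a low ticket. Set $k_i=r(J_i)$ for every other agent. In all cases $k_i\le\min\{r(S_i),r(T_i)\}$.

\smallskip\noindent\emph{Requests.}
Agent $i$ makes $k_i$ requests for $J_i$, $r(S_i)-k_i$ requests for $S_i$, and $r(T_i)-k_i$ requests for $T_i$. If she has made fewer than $r(M)$ requests, she adds requests for $M$ until she has $r(M)$. It suffices to meet all requests with distinct items.

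For $X\subseteq M$, let $d_i(X)$ count her requests for sets contained in $X$. We claim that
\begin{equation}\label{eq:ticket}
d_i(X)\le r(X)+\mathbf 1\big[\text{$i$ is critical and }n\,r(X)<t_i\le|X|\big].
\end{equation}
If $X=M$ and she added requests, then $d_i(X)=r(X)$. Otherwise the added requests play no role, and there are four cases.
\begin{itemize}
\item $X$ does not contain $J_i$. Then $d_i(X)=0$.
\item $X$ contains $J_i$ but neither $S_i$ nor $T_i$. Then $d_i(X)=k_i$. This exceeds $r(X)$ only if she has a low ticket and $r(X)=r(J_i)$. In that case the excess is one, and $n\,r(X)<t_i\le|J_i|\le|X|$.
\item $X$ contains exactly one of $S_i$ and $T_i$. Then $d_i(X)$ is $r(S_i)$ or $r(T_i)$, respectively, and so is at most $r(X)$.
\item $X$ contains $U_i$. Then $d_i(X)=r(S_i)+r(T_i)-k_i$. This exceeds $r(X)$ only if she has a high ticket and $r(X)=r(U_i)$. In that case the excess is one, and $n\,r(X)<t_i\le|U_i|\le|X|$.
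\end{itemize}
This proves~\eqref{eq:ticket}. Because the tickets are distinct, summing over the agents gives
\[
\sum_i d_i(X)\le n\,r(X)+\big(|X|-n\,r(X)\big)=|X|.
\]
Hall's condition holds, so a bipartite matching meets all requests. Allocate the remaining items arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bivalued}]
Apply Lemma~\ref{lem:sets}, where $S_i$ and $T_i$ are the sets of items of highest value under $v_i$ and $u_i$. Every nonempty level set $H$ of either valuation is one of $S_i$, $T_i$ and $M$. Therefore
\[
|A_i\cap H|\ge\floor{|H|/n}\ge|H|/n-(1-1/n).
\]
Lemma~\ref{lem:level}(a), with $x=\mathbf 1/n$, shows that the allocation is doubly PROP-$(1-1/n)$. Example~\ref{ex:lower} shows that the constant is optimal.
\end{proof}

\section{Conclusion and Future Work}

We showed that the optimal double proportionality guarantee for additive valuations tends to one good, and we determined it exactly for personalized bi-valued valuations. The main remaining question is whether a doubly PROP-$1$ allocation always exists. Our results are consistent with the stronger statement $c^*(n)=1-1/n$.

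In Theorem~\ref{thm:main}, the loss beyond one good comes from the spare capacity used to absorb random fluctuations in supply and demand. The tickets of Lemma~\ref{lem:sets} coordinate the agents exactly and need no spare capacity. However, they use the fact that each agent has only two nontrivial level sets. Combining the two methods seems a natural route to an exact result.

Our algorithms also do not provide the Pareto optimality of~\cite{GY}. It would be interesting to know whether efficiency is compatible with a guarantee of $1+o(1)$ goods.

\appendix
\section{Omitted Proof for Section 3}\label{app:colorful}

\begin{proof}[Proof of Lemma~\ref{lem:colorful}]
We follow~\cite{B,BO}. Start with any map $o$, and let $s$ be the point of minimum norm in the convex hull of the vectors $z(g,o(g))$, $g\in D$. This is a convex quadratic program, so $s$ can be computed exactly in polynomial time~\cite{KTK}. If $\|s\|\le\rho$, stop.

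Otherwise, $s$ lies in the convex hull of those selected vectors that lie on the supporting hyperplane $\{z:\langle z,s\rangle=\|s\|^2\}$. By Carath\'eodory's theorem in this hyperplane, at most $d$ of them suffice. Choose an unused $g\in D$. Since $\sum_i z(g,i)=0$, some $z=z(g,i)$ has $\langle z,s\rangle\le0$. Change $o(g)$ to $i$.

The new convex hull contains both $s$ and $z$. Its minimum-norm point $s'$ therefore satisfies
\[
\|s'\|^2\le\min_{0\le t\le1}\big((1-t)^2\|s\|^2+2t^2\big)=\frac{2\|s\|^2}{2+\|s\|^2}.
\]
So either $s'=0$ or $\|s'\|^{-2}\ge\|s\|^{-2}+1/2$. The procedure stops after at most $\ceil{2/\rho^2}$ changes, and we return the convex weights of the final point.
\end{proof}

\end{document}
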